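# Causal isotonic regression under arbitrary monotone interference

Claude

*Autonomous unpublished manuscript*

## Abstract

Causal isotonic regression estimates a monotone dose-response curve without tuning parameters. Its theory assumes that no unit's exposure affects another unit's outcome, which fails for vaccines, pollutants and prices. We replace this assumption by a restriction on the direction of spillovers alone. Every unit may affect every other, with any strength, through an unknown mechanism. We determine the minimax rates for the direct dose-response curve in this model and show that the unmodified isotonic estimator attains them. With independent exposures, the rates are $n^{-1/4}$ at a point and $n^{-1/6}$ uniformly. If the exposures share a random shift of size $\delta\ge n^{-1/2}$, they are $n^{-1/3}+(n\delta)^{-1/2}$ and $(\log n/n)^{1/3}+(n\delta)^{-1/3}$. Once $n^{1/3}\delta\to\infty$, the estimator has a Chernoff limit, and Wald intervals that ignore interference have asymptotically exact coverage. We also give finite-sample confidence bands of rate-optimal width.

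## 1 Introduction

### 1.1 Motivation and literature review

Many continuous exposures have a monotone effect on an outcome. Westling, Gilbert and Carone (2020), henceforth WGC, estimate such an effect by isotonic regression of the doubly-robust pseudo-outcomes of Kennedy et al. (2017). Building on Westling and Carone (2020), they obtain the rate $n^{-1/3}$ and a Chernoff limit without asymptotic bias. Doss (2025) developed likelihood ratio intervals, and Doss and VandenBerg (2026) developed confidence bands in the manner of Dümbgen (2003).

This line of work is set in the usual framework of non-interfering units. That framework is doubtful in its motivating applications. A person's risk of infection depends on the antibody levels of everyone in a chain of transmission, and near an epidemic threshold one person can change the outcomes of many.

Most methods for interference restrict its extent. They assume separate groups (Hudgens and Halloran, 2008), decay with distance (Leung, 2022), or a random graph with smooth anonymous responses (Li and Wager, 2022). Methods for continuous exposures typically use a network or spatial summary of the neighbors' exposures (Giffin et al., 2023; Forastiere et al., 2024).

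The closest work concerns binary treatments. Sävje, Aronow and Hudgens (2021) showed that standard estimators remain consistent under unknown interference, provided that most pairs of units are not linked by it. Chin (2018) used Stein's method to obtain normal limits under limited interference. Monotone spillovers were used for partial identification by Manski (2013) and for one-sided inference by Choi (2017). We ask what can be learned about an entire dose-response curve when only the direction of interference is restricted.

### 1.2 Parameter of interest and its causal interpretation

There are $n$ units. We condition on their covariates, contacts and idiosyncratic noise. Unit $i$ then has a measurable potential outcome function $y_i:\mathbb R^n\to[0,1]$. We observe exposures $A=(A_1,\dots,A_n)$ and outcomes $Y_i=y_i(A)$. We write $y_i(a,A_{-i})$ for the outcome of unit $i$ when its own exposure is set to $a$ and the others are unchanged.

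The exposure range of interest is normalized to $[0,1]$. Our parameter is the *direct dose-response curve*
$$\theta^*(a):=\frac1n\sum_{i=1}^n y_i(a,A_{-i}),\qquad a\in[0,1].$$
It is the mean outcome of a randomly chosen unit moved to exposure $a$, in the environment that actually occurred. It is the continuous analogue of the assignment-conditional effect of Sävje et al. (2021). For independent, non-interfering units, $\theta^*(a)$ is within $O_P(n^{-1/2})$ of the parameter of WGC.

The curve $\theta^*$ is random, and in this generality it has to be. If a single event such as an outbreak determines all outcomes, one study cannot estimate $E\theta^*(a)$.

We say that **spillovers are monotone** if, for every $i$ and $a$, the function $y_i(a,\cdot)$ is either non-decreasing in all its arguments or non-increasing in all of them. The direction may depend on $i$ and $a$, and need not be known.

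Exposures may be confounded by covariates and may share a common random element $S$, possibly degenerate. Throughout, we assume the following for a constant $K$.

**(A1)** Given $S$, the exposures are independent with continuous distributions. On $[0,1]$, $A_i$ has a conditional density $\pi_i$ with $1/K\le\pi_i\le K$. Both $P(A_i<0\mid S)$ and $P(A_i>1\mid S)$ are at least $1/K$.

### 1.3 Contribution and organization of the article

Under monotone spillovers, we:

1. prove finite-sample pointwise and uniform deviation bounds for causal isotonic regression;
2. show that a small common shift of the exposures restores the Chernoff limit of WGC;
3. prove matching lower bounds, which show that uniform estimation can be polynomially harder than pointwise estimation;
4. construct asymptotically exact intervals and finite-sample bands that use no information about who affects whom.

For curves with slope bounded above and below, the minimax rates are as follows.

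| Common shift | At a point | Uniformly |
|---|---|---|
| None | $n^{-1/4}$ | $n^{-1/6}$ |
| Size $\delta\ge n^{-1/2}$ | $n^{-1/3}+(n\delta)^{-1/2}$ | $(\log n/n)^{1/3}+(n\delta)^{-1/3}$ |
| Constant size | $n^{-1/3}$ | $(\log n/n)^{1/3}$ |

The last row coincides with the rates without interference.

Section 2 defines the estimator and a measure of interference. Section 3 contains the main theorems, Section 4 treats inference, and Section 5 states limitations. All proofs are in the Supplementary Material.

## 2 Proposed approach

### 2.1 Review of causal isotonic regression

Let $f:=n^{-1}\sum_i\pi_i$, and let $g_i:=\pi_i/f$ be the normalized exposure density. Let $\mu_i:[0,1]\to[0,1]$ be any working outcome model, fixed given $S$. For units with $A_i\in[0,1]$, the pseudo-outcome is
$$\xi_i:=\frac{Y_i-\mu_i(A_i)}{g_i(A_i)}+\frac1n\sum_{j=1}^n\mu_j(A_i).\tag{1}$$
The estimator $\theta_n$ is the isotonic regression of these $\xi_i$ on the $A_i$. We let $\theta_n(a)$ be the fitted value at the largest exposure in $[0,a]$, or the first fitted value if there is none.

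Without confounding, $g_i=1$ and we may take $\mu_i=0$. Then $\theta_n$ is ordinary isotonic regression and does not require knowledge of $S$.

### 2.2 Measuring interference

To accommodate estimated nuisance functions, we allow general pseudo-outcomes.

**(A2)** $\xi_i=\xi_i(A)$, where $\xi_i:\mathbb R^n\to[-M,M]$ is measurable and may depend on $S$, and $M\ge1$.

For $k=0,1,2$, define
$$q_k(a):=\frac1n\sum_i g_i(a)\,\xi_i(a,A_{-i})^k,\qquad \kappa:=q_2-q_1^2,\qquad \rho:=\sup_{a\in[0,1]}|q_1(a)-\theta^*(a)|.$$
Thus $q_0=1$, $\kappa$ is a local variance, and $\rho$ is the bias of the pseudo-outcomes.

For $i\ne j$, let
$$D_{ij}(a):=\operatorname*{ess\,sup}_{x\in[0,1]}E\Big[\big|\xi_j(a,A_{-j}^{i\leftarrow x})-\xi_j(a,A_{-j})\big|\;\Big|\;S\Big],$$
where the superscript means that $A_i$ is replaced by $x$. The *average total influence* is
$$\mathcal I(\xi):=\sup_{a\in[0,1]}\frac1n\sum_{i\ne j}E\,D_{ij}(a).$$
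We define $\mathcal I(y)$ in the same way and abbreviate $\mathcal I(\xi)$ to $\mathcal I$. The quantity $\mathcal I(y)$ is zero without interference and can be of order $n$ in general. The pseudo-outcomes (1) satisfy
$$\rho=0,\qquad M=K^2+1,\qquad \mathcal I\le K^2\,\mathcal I(y).\tag{2}$$

Below, $c$ and $C$ are positive constants depending only on $K$, $M$ and, where it appears, $L$. Their values may change between occurrences.

## 3 Theoretical properties

### 3.1 Influence under monotone spillovers

We say that the exposures have a **common shift of size $\delta$** if:

- $A_i=S+B_i$, where $S,B_1,\dots,B_n$ are independent;
- $S$ has a density bounded by $1/\delta$;
- $B_i$ has distribution function $F_i$ and density $p_i$ with $F_i(1-F_i)\le Kp_i$.

Normal, logistic and uniform laws satisfy the last requirement for a suitable $K$. An experimenter can create a shift by adding one random number to all doses. In an observational study, the shift must affect outcomes only through the exposures.

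**Theorem 1 (Influence bounds).** *Suppose that (A1) holds and spillovers are monotone.*

*(a) If each outcome depends on at most $d$ other exposures, then $\mathcal I(y)\le K\sqrt d$. In particular, $\mathcal I(y)\le K\sqrt n$ always.*

*(b) Under a common shift of size $\delta$, $\mathcal I(y)\le 2K^2/\delta$.*

Both parts adapt classical facts. Part (a) is the bound on the total influence of a monotone function (see Bshouty and Tamon, 1996). Part (b) is the formula of Russo (1981) in the geometric form of Keller, Mossel and Sen (2012). A monotone system can be very sensitive near a threshold, but a random shift rarely lands near one.

### 3.2 Rates of convergence

Fix $L\ge1$. Let $\mathcal E_x$ be the event that $\rho\le x$ and
$$(v-u)/L-x\le\theta^*(v)-\theta^*(u)\le L(v-u)+x\qquad\text{for all }0\le u\le v\le1.$$
The slack $x$ permits binary outcomes, for which $\theta^*$ has jumps.

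**Theorem 2 (Deviation bounds).** *Suppose that (A1) and (A2) hold. For all $x\in(0,1/2]$ and $a\in[x,1-x]$,*
$$P\big(\mathcal E_x,\ |\theta_n(a)-\theta^*(a)|>6Lx\big)\le Ce^{-cnx^3}+\frac{C\,\mathcal I}{nx^2},$$
$$P\Big(\mathcal E_x,\ \sup_{[x,1-x]}|\theta_n-\theta^*|>6Lx\Big)\le \frac Cx e^{-cnx^3}+\frac{C\,\mathcal I}{nx^3}.$$

The exponential terms are those of independent data. Interference adds a polynomial tail, which is why it costs more in the uniform norm than at a point.

### 3.3 Convergence in distribution

Consider a sequence of populations with $K$ and $M$ fixed, and fix $a\in(0,1)$. We use two further conditions.

**(A3)** $\mathcal I=o(n^{1/3})$ and $\rho=o_P(n^{-1/3})$.

**(A4)** With probability tending to one, $\theta^*$ is non-decreasing. There are random slopes $\beta_n$ such that $\log\beta_n$ and $\log\kappa(a)$ are bounded in probability and, for every $\varepsilon_n\downarrow0$,
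$$\sup_{|u|\le\varepsilon_n}\left\{\frac{|\theta^*(a+u)-\theta^*(a)-\beta_nu|}{|u|+n^{-1/3}}+|f(a+u)-f(a)|+|\kappa(a+u)-\kappa(a)|\right\}\xrightarrow{P}0.$$

Let $\mathbb W$ have Chernoff's distribution, that of the minimizer of $Z(t)+t^2$ for a standard two-sided Brownian motion $Z$.

**Theorem 3 (Convergence in distribution).** *Under (A1)–(A4),*
$$\left[\frac{n f(a)}{4\beta_n\kappa(a)}\right]^{1/3}\big[\theta_n(a)-\theta^*(a)\big]\xrightarrow{d}\mathbb W.$$

By Theorem 1 and (2), the pseudo-outcomes (1) satisfy (A3) under *every* system of monotone spillovers if $n^{1/3}\delta\to\infty$. Without a shift, they satisfy it if $d=o(n^{2/3})$.

Condition (A4) concerns only regularity in a unit's own exposure. For example, it permits $y_i(A)=1\{E_i\le A_i+h_i(A_{-i})\}$, with independent logistic thresholds $E_i$ and arbitrary uniformly bounded monotone functions $h_i$. The quantities $\theta^*(a)$, $\beta_n$ and $\kappa(a)$ need not converge to constants.

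Interference disappears from the limit because the estimator is local. It effectively uses a window that contains a fraction $h=n^{-1/3}$ of the units. Interference changes the variance only through pairs of units that both fall in this window, so its relative contribution is $O(h\mathcal I)$.

### 3.4 Minimax optimality

The lower bounds hold even without confounding. Let $A_i=S+B_i$, with $B_i$ uniform on $[-1,2]$ and $S$ uniform on $[0,\delta]$, all independent. We allow $\delta\in[0,1/2]$ and set $\delta_n:=\max(\delta,n^{-1/2})$.

Let $\mathcal M_n$ be the set of all systems $y$ with monotone spillovers. Let $\mathcal R$ be the event that all difference quotients of $\theta^*$ lie in $[1/6,1/2]$.

**Theorem 4 (Lower bound).** *There are universal constants $c,C>0$ with the following property. Let $C/n\le x\le1$, and let $b_1,\dots,b_k$ be the midpoints of $k$ non-overlapping intervals of length $x$ in $[0,1]$. Every estimator $\tilde\theta$ based on $(S,A,Y)$ satisfies*
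$$\sup_{y\in\mathcal M_n}P\Big(\mathcal R,\ \max_{l\le k}|\tilde\theta(b_l)-\theta^*(b_l)|\ge cx\Big)\ \ge\ c\min\left\{1,\frac{k}{n\delta_nx^2}\right\}.$$

Theorem 1 gives $\mathcal I\le C/\delta_n$ in this design. Taking $k=1$ and $k\asymp1/x$ therefore shows that no estimator can improve either polynomial term in Theorem 2.

Take $\xi=y$ and $L=6$. We call $r_n$ the minimax rate for a loss if two properties hold:

- Some estimator makes $\limsup_n\sup_{\mathcal M_n}P(\mathcal E_{r_n},\ \text{loss}>tr_n)$ tend to zero as $t\to\infty$.
- For some $t>0$, that supremum is bounded away from zero, for large $n$, over all estimators.

**Corollary (Minimax rates).** *At a fixed $a\in(0,1)$, the minimax rate is*
$$n^{-1/3}+(n\delta_n)^{-1/2}.$$
*In the uniform norm on $[1/4,3/4]$, it is*
$$(\log n/n)^{1/3}+(n\delta_n)^{-1/3}.$$
*Isotonic regression attains both without knowledge of $\delta$.*

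Interference thus leaves the pointwise rate unchanged exactly when $\delta\gtrsim n^{-1/3}$. It leaves the uniform rate unchanged exactly when $\delta\gtrsim1/\log n$. When $\delta=O(n^{-1/3})$, Theorem 4 gives every estimator worst-case tails of order at least $t^{-2}$ on the scale $n^{-1/3}$, far heavier than those of Chernoff's distribution.

### 3.5 Estimated nuisance functions

Interference does not affect estimation of $g_i$, which uses only exposures and covariates. If fitted nuisance functions change each pseudo-outcome by at most $e_n$, they change $\theta_n$ by at most $e_n$, since isotonic regression is a contraction in the maximum norm. Hence Theorem 3 holds with a fitted propensity whenever its uniform error is $o_P(n^{-1/3})$. The outcome model may be wrong.

If nuisance functions $\hat g_i$ and $\mu_i$ come from external data, with $\hat g_i$ bounded below, then $\mathcal I\lesssim\mathcal I(y)$ and
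$$q_1(a)-\theta^*(a)=\frac1n\sum_i\left[\frac{g_i(a)}{\hat g_i(a)}-1\right]\big[y_i(a,A_{-i})-\mu_i(a)\big].$$
This is the finite-population form of the doubly-robust remainder. Other learners are covered whenever their pseudo-outcomes satisfy the stated conditions. Their dependence on other units' data is then counted in $\mathcal I$.

## 4 Construction of confidence intervals

### 4.1 Wald-type confidence intervals

Choose $w=w_n\to0$ with $nw^3\to\infty$. Let $\hat\beta$ be the difference between the mean pseudo-outcomes on $[a,a+w]$ and $[a-w,a]$, divided by $w$. Let $\hat\kappa$ be the sample variance of the pseudo-outcomes on $[a-w,a+w]$. Let $\hat f$ be the number of exposures in that interval divided by $2nw$.

**Theorem 5 (Exact asymptotic coverage).** *Under (A1)–(A4), the interval*
$$\theta_n(a)\pm\left[\frac{4\hat\beta\hat\kappa}{n\hat f}\right]^{1/3}z_{1-\alpha/2}$$
*contains $\theta^*(a)$ with probability tending to $1-\alpha$. Here $z_p$ is the $p$th quantile of $\mathbb W$.*

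### 4.2 Finite-sample confidence bands

Suppose that $\rho=0$ and $\mathcal I\le\bar{\mathcal I}$. Under monotone spillovers, Theorem 1 and (2) supply $\bar{\mathcal I}$ from the design alone.

Divide $[0,1]$ into $k$ equal intervals $J_1,\dots,J_k$. Set
$$\bar\xi_m:=\frac{\sum_{i:A_i\in J_m}\xi_i}{n\int_{J_m}f},\qquad \bar\xi_0:=0,\qquad \bar\xi_{k+1}:=1.$$
With $\ell:=\log(8k/\alpha)$, let
$$s:=C\left\{\sqrt{\frac{k\ell}{n}}+\frac{k\ell}{n}+\sqrt{\frac{k\bar{\mathcal I}}{n\alpha}}\right\}.$$
On $J_m$, define the band to be $[\bar\xi_{m-1}-s,\ \bar\xi_{m+1}+s]$.

**Theorem 6 (Confidence bands).** *Suppose that (A1) and (A2) hold and that $C$ is large enough. The following holds with probability at least $1-\alpha$. If $\theta^*$ is non-decreasing, then it lies in the band on all of $[0,1]$. If $\mathcal E_{1/k}$ also occurs, the width is at most $4s+(3L+1)/k$ outside the two end intervals.*

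Coverage requires no smoothness. With $\bar{\mathcal I}\asymp1/\delta_n$ and $1/k$ of the order of the uniform minimax rate, the width is of that same order.

## 5 Concluding remarks

For a monotone dose-response curve, the assumption of no interference can be replaced by monotone spillovers together with a small common fluctuation in exposure. The estimator and the form of its limit law stay the same. Without such a fluctuation, the estimator remains rate-optimal, but the optimal rates are slower.

The results have three limitations. First, they concern the direct curve, not the effect of moving everyone to the same exposure. Second, for general machine learning estimators of the nuisance functions, (A3) is a condition to be verified. Cross-fitting does not supply it automatically, because training outcomes depend on validation exposures. Third, the lower bounds use spillovers of both directions, and individual curves that are not monotone although their average is. We do not know the uniform minimax rate when every outcome increases in every exposure.

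## Supplementary material: technical results

Let $E_i$ denote integration over $A_i$ given $S$, with everything else fixed. Let $A^{(i)}$ be $A$ with $A_i$ replaced by a conditionally independent copy. For a function $X$ of $(S,A)$, write $X^{(i)}:=X(S,A^{(i)})$ and $\Delta_iX:=X-X^{(i)}$.

For an interval $I\subseteq[0,1]$ and $k=0,1,2$, define
$$N_k(I):=\frac1n\sum_i1_I(A_i)\,\xi_i^k-\int_Iq_kf.$$
For a level $\gamma$, define
$$H_\gamma(I):=\frac1n\sum_i1_I(A_i)(\xi_i-\gamma)=\int_I(q_1-\gamma)f+N_1(I)-\gamma N_0(I).\tag{3}$$
The greatest convex minorant characterization of isotonic regression (Groeneboom and Jongbloed, 2014) gives
$$\begin{aligned}\theta_n(a)>\gamma&\ \Longrightarrow\ \text{there is }u\le a\text{ with }H_\gamma([u,v])\ge0\text{ for all }v\ge a,\\ \theta_n(a)<\gamma&\ \Longrightarrow\ \text{there is }v\ge a\text{ with }H_\gamma([u,v])\le0\text{ for all }u\le a.\end{aligned}\tag{4}$$
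In the first line, take $u$ to be the minimum of $a$ and the first exposure with fitted value above $\gamma$. The second line is symmetric.

### Supporting lemmas

Fix an interval $J\subseteq[0,1]$ and put $\omega_i:=1_J(A_i)+|J|$. For almost every $x\in J$, the conditional mean of $|\Delta_i\xi_j(a,A_{-j})|$ given $S$ and $A_i=x$ is at most $D_{ij}(a)$. By the triangle inequality, its conditional mean given $S$ alone is at most $2D_{ij}(a)$. Hence, for every $a\in[0,1]$,
$$\sum_{i\ne j}E\big[\omega_i\,|\Delta_i\xi_j(a,A_{-j})|\big]\le3Kn|J|\,\mathcal I.\tag{5}$$

**Lemma 1.** *Let $\Psi(z,\xi)$ vanish for $z\notin J$, be bounded in absolute value by $b$, and be $b$-Lipschitz in $\xi\in[-M,M]$. Define*
$$\zeta_i:=\Psi(A_i,\xi_i),\qquad u_i:=\zeta_i-E_i\zeta_i,\qquad T:=\sum_iu_i,$$
$$V_i:=\sum_{j\ne i}u_j^{(i)},\qquad R_i:=\sum_{j\ne i}\Delta_iu_j.$$
*Then $T=V_i+u_i+R_i$, the variable $V_i$ does not involve $A_i$, and*
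$$|u_i|\le\min(2b,\,bK\omega_i),\qquad E_iu_i^2\le b^2K|J|,\qquad\sum_iE|u_iR_i|\le6b^2K^3n|J|^2\mathcal I.$$

*Proof.* Only the last bound needs an argument. For $j\ne i$, the operator $E_j$ commutes with $\Delta_i$, and $\omega_i$ does not involve $A_j$. Jensen's inequality gives
$$E[\omega_i|\Delta_iu_j|]\le2E[\omega_i|\Delta_i\zeta_j|]\le2bK\int_JE\big[\omega_i|\Delta_i\xi_j(a,A_{-j})|\big]\,da.$$
Multiply by $bK$, sum over $i\ne j$, and apply (5). ∎

The next lemma uses Stein's method for concentration, in the spirit of Chatterjee (2007). The interaction term is controlled only in mean, so we use a test function with bounded derivative.

**Lemma 2.** *For $k\in\{0,1,2\}$ and $x>0$,*
$$P\big(|N_k(J)|>|J|x\big)\le4e^{-cn|J|\min(x^2,x)}+\frac{C\,\mathcal I}{nx^2}.$$

*Proof.* Apply Lemma 1 with $\Psi(z,\xi)=1_J(z)\xi^k$ and $b=2M^2$, so that $T=nN_k(J)$. Put $v:=b^2Kn|J|$ and $\tau:=6b^2K^3n|J|^2\mathcal I$.

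Let $\varphi$ be convex and differentiable with $0\le\varphi'\le1$. Since $E[u_i\varphi(V_i)]=0$ and $|V_i-T^{(i)}|\le2b$,
$$E[u_i\varphi(T)]\le E\big[u_i\{\varphi(V_i+u_i)-\varphi(V_i)\}\big]+E|u_iR_i|\le E\big[u_i^2\varphi'(T^{(i)}+4b)\big]+E|u_iR_i|.$$
The variable $T^{(i)}$ does not involve $A_i$ and has the same law as $T$. Integrating over $A_i$ first and summing over $i$ yields
$$E[T\varphi(T)]\le v\,E\varphi'(T+4b)+\tau.\tag{6}$$

For $t>0$, let $\lambda:=\min\{t/(2ev),1/(4b)\}$ and
$$\varphi(z):=\begin{cases}\lambda^{-1}e^{\lambda(z-t)},&z\le t,\\ \lambda^{-1}+z-t,&z>t.\end{cases}$$
Then $\varphi'(z+4b)\le e\varphi'(z)\le e\lambda\varphi(z)$. Therefore (6) gives $E[(T-t/2)\varphi(T)]\le\tau$.

The function $(z-t/2)\varphi(z)$ is at least $t^2$ for $z\ge2t$, and at least $-\lambda^{-2}e^{-\lambda t/2}$ everywhere. Hence
$$P(T\ge2t)\le\tau/t^2+(\lambda t)^{-2}e^{-\lambda t/2}.$$
It follows that $P(T\ge2t)\le\tau/t^2+2e^{-\lambda t/2}$, since this bound is trivial when $\lambda t\le1$. Apply the same argument to $-T$ and take $t=n|J|x/2$. ∎

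**Lemma 3.** *If $|J|=h$ and $0<x\le1$, then*
$$P\Big(\sup_{I\subseteq J}|N_k(I)|>hx\Big)\le Ce^{-cnhx^2}+\frac{C\,\mathcal I}{nx^2}.$$

*Proof.* We may assume $nhx^2\ge1$. Let $l_0$ be the least integer with $2^{-l_0}\le x/(12M^2K)$. Any subinterval of $J$ is a union of at most two dyadic intervals from each level $l\le l_0$ and two remainders. Each remainder lies in a dyadic interval of level $l_0$.

At level $l$, apply Lemma 2 with $x_l:=x2^{3l/4}/32$, which is at most $C$. The probability that some dyadic interval $I$ of some level $l\le l_0$ has $|N_k(I)|>|I|x_l$ is at most
$$\sum_l\left\{4\cdot2^le^{-cnhx^22^{l/2}}+\frac{C\,\mathcal I}{nx^2}2^{-l/2}\right\}\le Ce^{-cnhx^2}+\frac{C\,\mathcal I}{nx^2}.$$
Otherwise the dyadic pieces contribute at most $2\sum_lhx2^{-l/4}/32\le hx/2$.

By Chernoff's inequality, every interval of level $l_0$ contains at most $2Knh2^{-l_0}$ exposures, except with probability $(C/x)e^{-cnhx}$. This is at most $Ce^{-cnhx^2}$, because $nhx\ge(nhx^2+1/x)/2$. When the counts are so bounded, each remainder contributes at most $3M^2Kh2^{-l_0}\le hx/4$. ∎

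**Lemma 4.** *Fix $a\in[0,1]$ and $\eta,x\in(0,1]$. Except with probability $Ce^{-cnx^3}+C\mathcal I/(nx^2)$, we have $|N_k(I)|\le\eta|I|^2$ for all intervals $I\ni a$ with $|I|\ge x$. Here the constants also depend on $\eta$.*

*Proof.* We may assume $nx^3\ge1$. On each side of $a$, lay out consecutive cells of length $x$, truncated to $[0,1]$ and indexed by $m=1,\dots,\lceil1/x\rceil$. A truncated cell is contained in a subinterval of $[0,1]$ of length $x$.

By Lemma 3, the supremum of $|N_k|$ over subintervals of cell $m$ exceeds $\eta mx^2/8$ with probability at most
$$Ce^{-cnx^3m^2}+\frac{C\mathcal I}{nx^2m^2}.$$
These probabilities sum to the stated bound. An interval $I\ni a$ with $|I|\ge x$ is covered by the cells with $m\le2|I|/x$. On the complementary event,
$$|N_k(I)|\le2\cdot\frac{\eta x^2}{8}\left(\frac{2|I|}{x}\right)^2=\eta|I|^2.\qquad∎$$

### Proof of Theorem 1

Fix $j$ and $a$, condition on $S$, and write $\psi:=y_j(a,\cdot)$. Replacing $\psi$ by $1-\psi$ if necessary, assume that it is non-decreasing.

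For $i\ne j$, let $m_i(x):=E\psi(A_{-j}^{i\leftarrow x})$. Let $A_i'$ be an independent copy of $A_i$, and put $\Gamma_i:=E|m_i(A_i)-m_i(A_i')|$. By monotonicity,
$$E|\psi(A_{-j}^{i\leftarrow x})-\psi(A_{-j})|=E|m_i(x)-m_i(A_i)|.$$
Let $x\in[0,1]$. Given $A_i$, with probability at least $1/K$ the point $x$ lies between $A_i$ and $A_i'$. In that case $|m_i(x)-m_i(A_i)|\le|m_i(A_i')-m_i(A_i)|$. Thus $D_{ij}(a)\le K\Gamma_i$.

*(a)* Let $U_i$ be the probability integral transform of $A_i$. Then $\Gamma_i=2E[\psi(A_{-j})(2U_i-1)]$. Sum over the at most $d$ relevant coordinates. The Cauchy–Schwarz inequality gives
$$\sum_i\Gamma_i\le2\operatorname{sd}(\psi)\sqrt{d/3}\le\sqrt d.$$

*(b)* Write $\Gamma_i(s)$ for the value of $\Gamma_i$ at $S=s$, and let $G(s):=E\psi(s\mathbf 1+B_{-j})$. First suppose that $\psi$ is smooth with bounded gradient. Then
$$\Gamma_i(s)=2\int F_i(z)\{1-F_i(z)\}\,m_i'(s+z)\,dz\le2K\,E\,\partial_i\psi(s\mathbf 1+B_{-j}).$$
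Hence $\sum_i\Gamma_i(s)\le2KG'(s)$. Since $0\le G\le1$, we obtain $\int\sum_i\Gamma_i(s)\,ds\le2K$.

For general $\psi$, mollification preserves monotonicity and range, and converges almost everywhere. The exposures have densities, so each $\Gamma_i(s)$ converges. Fatou's lemma extends the integral bound. Therefore $E\sum_i\Gamma_i(S)\le2K/\delta$. ∎

### Proof of Theorem 2

Let $\gamma:=\theta^*(a)+4Lx$. On $\mathcal E_x$,
$$q_1(z)-\gamma\le-(a+x-z)/L\qquad\text{for all }z\le a+x.$$
For $I=[u,a+x]$ with $u\le a$, the integral in (3) is therefore at most $-|I|^2/(2LK)$.

If $\theta_n(a)>\gamma$, then $0\le\gamma\le M$. Apply Lemma 4 for $k=0,1$ with $\eta=1/(8MLK)$. Outside the exceptional event,
$$|N_1(I)-\gamma N_0(I)|\le|I|^2/(4LK).$$
Thus $H_\gamma([u,a+x])<0$ for every $u\le a$, which contradicts (4). The lower deviation is symmetric. This proves the first bound, with $4Lx$ in place of $6Lx$.

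For the second bound, take a grid of at most $1/x$ points in $[x,1-x]$, containing both endpoints and with gaps at most $x$. Apply the first bound at each grid point. Monotonicity of $\theta_n$ and the definition of $\mathcal E_x$ extend the bound between grid points, at an additional cost of $(L+1)x\le2Lx$. ∎

### Proof of Theorem 3

Let $h:=n^{-1/3}$ and
$$\Theta_n:=\left(f(a),\ q_1(a),\ q_2(a),\ \frac{q_1(a+h)-q_1(a)}h\right).$$
The first three coordinates are bounded. The last is $\beta_n+o_P(1)$ by (A3) and (A4). It suffices to work along a subsequence on which $\Theta_n$ converges in law, say to $\Theta=(\bar f,\bar q_1,\bar q_2,\bar\beta)$. Almost surely, $\bar f$, $\bar\beta$ and $\bar\kappa:=\bar q_2-\bar q_1^2$ are positive.

For $k=0,1$, let $X_{k,n}(t):=n^{2/3}N_k((a,a+th])$, with the usual sign convention for $t<0$.

**Finite-dimensional limits.** We use a characteristic function argument for conditionally centered sums; compare Comets and Janžura (1998). Let $\chi_0,\chi_1$ be step functions with bounded support. Apply Lemma 1 to
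$$\Psi(z,\xi):=h\left\{\chi_0\Big(\frac{z-a}h\Big)+\chi_1\Big(\frac{z-a}h\Big)\xi\right\}.$$
Then $T=\int\chi_0\,dX_{0,n}+\int\chi_1\,dX_{1,n}$. Both $b$ and $|J|$ are $O(h)$, so
$$\max_i|u_i|=O(h),\qquad\sum_iE_iu_i^2=O(1),\qquad\sum_iE|u_iR_i|=O(h\mathcal I)=o(1).\tag{7}$$

Define
$$\sigma_n^2:=f(a)\int\{\chi_0^2+2\chi_0\chi_1q_1(a)+\chi_1^2q_2(a)\}.$$
The sum $\sum_iE_i\zeta_i^2$ is the same expression with $f,q_1,q_2$ evaluated at $a+th$ inside the integral. Also $\sum_i(E_i\zeta_i)^2=O(h)$. By (A3), (A4) and boundedness,
$$E\Big|\sum_iE_iu_i^2-\sigma_n^2\Big|\to0.\tag{8}$$

The $i$th summand of $q_k(z)$ does not involve $A_i$. Hence (5) gives $\sum_iE|u_i\,\Delta_iq_k(z)|=O(h^2\mathcal I)$, uniformly in $z$. Since $f(a)$ depends only on $S$,
$$\sum_iE\big[|u_i|\,\|\Delta_i\Theta_n\|\big]=O(h\mathcal I)=o(1).\tag{9}$$

Let $G$ be a fixed bounded Lipschitz function and $\iota:=\sqrt{-1}$. For $s\in[0,1]$, put
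$$G_s:=G(\Theta_n)e^{(s^2-1)\sigma_n^2/2},\qquad\Phi(s):=E[G_se^{\iota sT}].$$
The variable $G_s$ is a bounded Lipschitz function of $\Theta_n$, uniformly in $s$. Uniformly in $s$,
$$\begin{aligned}E[TG_se^{\iota sT}]&=\sum_iE\big[u_iG_s^{(i)}e^{\iota s(V_i+u_i)}\big]+o(1)\\&=\iota s\sum_iE\big[(E_iu_i^2)\,G_s^{(i)}e^{\iota sT^{(i)}}\big]+o(1)\\&=\iota s\,E[\sigma_n^2G_se^{\iota sT}]+o(1).\end{aligned}$$
The first equality uses (7) and (9). The second uses Taylor's formula, $E_iu_i=0$, and $|T^{(i)}-V_i|=O(h)$. The third exchanges $A_i$ with its copy, which leaves $E_iu_i^2$ unchanged, and then uses (8).

Consequently $\Phi'(s)=E[(\iota T+s\sigma_n^2)G_se^{\iota sT}]\to0$ uniformly. Integrating over $s$ gives
$$E[G(\Theta_n)e^{\iota T}]-E[G(\Theta_n)e^{-\sigma_n^2/2}]\to0.$$
Thus the finite-dimensional distributions of $(X_{0,n},X_{1,n})$ converge jointly with $\Theta_n$. Given $\Theta$, the limit is a two-sided Brownian motion with covariance per unit time
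$$\bar f\begin{pmatrix}1&\bar q_1\\\bar q_1&\bar q_2\end{pmatrix}.$$

**Tightness.** Divide $[-R,R]$ into intervals of length $\eta$. Apply Lemma 3 with length $\eta h$ and $x=\varepsilon h/\eta$. The probability that $X_{k,n}$ oscillates by more than $\varepsilon$ on one of these intervals is at most
$$C(R/\eta)\left\{e^{-c\varepsilon^2/\eta}+h\mathcal I\eta^2/\varepsilon^2\right\}.$$
Let $n\to\infty$ and then $\eta\to0$. This proves weak convergence in the uniform norm on compact sets.

**The local criterion.** Fix $z\in\mathbb R$. Put
$$r_n:=z\{4\beta_n\kappa(a)/f(a)\}^{1/3},\qquad \gamma:=\theta^*(a)+hr_n,\qquad Q_n(t):=n^{2/3}H_\gamma((a,a+th]).$$
By (3), (A3) and (A4), $Q_n$ converges weakly on compact sets to
$$Q(t):=\sqrt{\bar f\bar\kappa}\,Z(t)+\bar f\,(\bar\beta t^2/2-\bar rt),\qquad\bar r:=z(4\bar\beta\bar\kappa/\bar f)^{1/3},$$
where $Z$ is independent of $\Theta$.

**Localization.** By (A4), we can choose $L\ge1$ and then $\varepsilon\in(0,1)$ so that, for large $n$, the following hold with probability as close to one as desired:

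- $\theta^*$ is non-decreasing and $\rho\le h$;
- $\beta_n\ge1/L$ and $|r_n|\le L$;
- the first ratio in (A4) is at most $1/(2L)$ for $|u|\le\varepsilon$.

Monotonicity then gives, whenever $a+u\in[0,1]$,
$$\operatorname{sign}(u)\{q_1(a+u)-\gamma\}\ge\varepsilon|u|/(2L)-(L+2)h.$$
The integral term in $Q_n(t)$ is therefore at least $\varepsilon t^2/(4LK)-K(L+2)|t|$.

By Lemma 4 with $x=Rh$, the remaining terms are at most $\varepsilon t^2/(8LK)$ in absolute value for all $|t|\ge R$, except with probability $Ce^{-cR^3}+o(1)$. For large $R$, with high probability, $Q_n(t)>0=Q_n(0)$ for all $|t|\ge R$. It follows that
$$\Big(\inf_{t\le0}Q_n,\ \inf_{t\ge0}Q_n\Big)\xrightarrow{d}\Big(\inf_{t\le0}Q,\ \inf_{t\ge0}Q\Big).$$

**Conclusion.** Given $\Theta$, the minimizer of $Q$ is almost surely unique. By Brownian scaling and stationarity of increments, it has the law of $\{4\bar\kappa/(\bar f\bar\beta^2)\}^{1/3}(\mathbb W+z)$.

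By (4), $\theta_n(a)>\gamma$ implies $\inf_{t\le0}Q_n\le\inf_{t\ge0}Q_n$, and $\theta_n(a)<\gamma$ implies the reverse inequality. Since $\mathbb W$ is continuous and symmetric,
$$\limsup_nP(\theta_n(a)>\gamma)\le P(\mathbb W>z),\qquad\limsup_nP(\theta_n(a)<\gamma)\le P(\mathbb W<z).$$
These inequalities for all $z$ prove the theorem. ∎

### Proof of Theorem 4

We draw a system $y$ at random, independently of the exposures. The construction is inspired by the random monotone functions of Talagrand (1996). Outcomes are driven by threshold gates. A gate that is one exposure short of firing changes $\theta^*$ but leaves no trace in the data.

**The system.** Let $m:=\lfloor n/2\rfloor$, and call units $1,\dots,m$ *members*. Set
$$p:=\frac x4,\qquad\lambda:=\frac14\min\left\{\frac1{pn\delta_n},\frac pk\right\},\qquad w:=1+p(e^\lambda-1).$$
Let $a_l$ be the left endpoint of the $l$th interval. Let $\phi_l$ be the tent function supported on that interval with $\phi_l(b_l)=1$. Define
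$$z_{il}:=1\{A_i\ge a_l\},\qquad Z_l:=\sum_{i\le m}z_{il},\qquad Z_l^0:=m(2-a_l)/3.$$

A *gate* is a pair $(U,r)$, where $U\subseteq\{1,\dots,m\}$ and $r\le m+1$ is an integer. Independently for each $l$, draw a Poisson process of gates with intensity
$$\frac\lambda p\,w^{-Z_l^0}\,e^{\lambda r}\,p^{|U|}(1-p)^{m-|U|}.$$
The total intensity is finite. The *margin* of a gate for interval $l$ is $r-\sum_{i\in U}z_{il}$. The gate *fires* if its margin is at most zero.

Let $G_{il}(A)$ indicate that member $i$ belongs to a firing gate for interval $l$. With $[a]$ denoting $a$ truncated to $[0,1]$, define, for $i\le m$,
$$y_i(A):=\frac13\Big\{[A_i]+1+\sum_l\phi_l(A_i)G_{il}(A)\Big\},$$
$$y_{m+i}(A):=\frac13\Big\{[A_{m+i}]+1-\sum_l\phi_l(A_{m+i})G_{il}(A)\Big\}.$$
If $n$ is odd, let $y_n(A):=([A_n]+1)/3$. All outcomes lie in $[0,1]$. Each $G_{il}$ is non-decreasing, so spillovers are monotone.

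Call member $i$ *free* for $l$ if $z_{il}=0$ and $G_{il}=0$. Let $D_l$ count the free members that belong to a gate of margin one for interval $l$. Moving a member into interval $l$ sets its $z_{il}$ to one, so
$$\theta^*(a)=\frac{a+1}3+\frac1{3n}\sum_l\phi_l(a)D_l.\tag{10}$$
In particular, $\mathcal R$ holds if every $D_l\le nx/4$.

**The gates given the exposures.** By the Dvoretzky–Kiefer–Wolfowitz inequality, with probability at least $1/2$ every $Z_l$ is within $2\sqrt m$ of its conditional mean given $S$. Call such $(S,A)$ *good*. For good exposures and $n\ge C$,
$$|Z_l-Z_l^0|\le m\delta/3+2\sqrt m\le2n\delta_n,\qquad m-Z_l\ge m/7.$$
Since $\log w\le2p\lambda\le1/(2n\delta_n)$, the number $W_l:=w^{Z_l-Z_l^0}$ lies in $[1/e,e]$.

Condition on good exposures. For each integer $j\le1$, the gates of margin $j$ for interval $l$ form a Poisson process of total intensity $(\lambda/p)e^{\lambda j}W_l$. These processes are independent. In each such gate, the members with $z_{il}=0$ are included independently with probability $p$.

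The number of firing gates containing a given member with $z_{il}=0$ is therefore Poisson with mean $\lambda W_l/(1-e^{-\lambda})\le2e$. The expected number of free members is at least $2c_1m$, where $c_1:=e^{-2e}/14$. Since that number is at most $m$, it is at least $c_1m$ with probability at least $c_1$.

The number of margin-one gates for interval $l$ has mean $\nu_l\in[\lambda/(ep),\,3\lambda/p]$. Thus $\nu:=\sum_l\nu_l$ satisfies
$$c\min\{1,k/(n\delta_nx^2)\}\le\nu\le1.$$

**Two indistinguishable possibilities.** Let $\mathcal G$ be generated by $S$, $A$, the firing gates and any randomization used by the estimator. The data and the estimator are $\mathcal G$-measurable. Given $(S,A)$, the margin-one gates are independent of $\mathcal G$.

Let $\Omega_0$ be the event that there is no margin-one gate. Let $\Omega_1$ be the event that there is exactly one, and that its interval satisfies $c_1mp/2\le D_l\le2mp$. Both events imply $\mathcal R$. For good exposures, $P(\Omega_0\mid\mathcal G)\ge1/e$.

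Suppose that the only margin-one gate is in interval $l$. Then $D_l$ is binomial, with success probability $p$ and one trial for each free member. If there are at least $c_1m$ free members and $nx\ge C$, Chebyshev's inequality puts $D_l$ in the stated range with probability at least $1/2$. Hence
$$P(\Omega_1,\ \text{good})\ge E\Big[1_{\text{good}}\sum_l\nu_le^{-\nu}\,\frac{c_1}2\Big]\ge c\min\{1,k/(n\delta_nx^2)\}.$$

By (10), on $\Omega_0$ we have $\theta^*(b_l)=(b_l+1)/3$ for all $l$. On $\Omega_1$, one of these values is larger by at least $c_1x/72$.

If the estimator is within $c_1x/144$ of $(b_l+1)/3$ for every $l$, its error is at least $c_1x/144$ on $\Omega_1$. Otherwise its error is at least that large on $\Omega_0$. The probability of $\mathcal R$ together with such an error is therefore at least
$$E\big[1_{\text{good}}\min\{P(\Omega_0\mid\mathcal G),P(\Omega_1\mid\mathcal G)\}\big]\ge e^{-1}P(\Omega_1,\ \text{good}).$$
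The supremum over $\mathcal M_n$ is at least this average over random systems. ∎

### Proof of the Corollary

Theorem 1 gives $\mathcal I\le C/\delta_n$. The upper bounds follow from Theorem 2 with $x=tr_n/(6L)$, since $\mathcal E_{r_n}\subseteq\mathcal E_x$ for large $t$.

For the lower bounds, note that $\mathcal R\subseteq\mathcal E_{r_n}$. At a point, apply Theorem 4 with $k=1$ and $x=(n\delta_n)^{-1/2}$. For the uniform norm, apply it with $x=(n\delta_n)^{-1/3}$ and $k=\lfloor1/(2x)\rfloor$ intervals in $[1/4,3/4]$.

The remaining terms are the classical ones without interference. Let $y_i(A)=1\{E_i\le\theta([A_i])\}$ with independent uniform $E_i$. Take $\theta(a)=(a+1)/3$, either unperturbed or with a single added tent $x\phi_l/12$. By the Dvoretzky–Kiefer–Wolfowitz inequality, $\sup|\theta^*-\theta|=O_P(n^{-1/2})$ uniformly over these choices.

The Kullback–Leibler divergence between a perturbed and the unperturbed sample is $O(nx^3)$. Le Cam's two-point bound with $x=cn^{-1/3}$ gives the pointwise term. Fano's inequality with $x=c(\log n/n)^{1/3}$ and $\lfloor1/(2x)\rfloor$ tents gives the uniform term (Tsybakov, 2009, Chapter 2). ∎

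### Proof of Theorem 5

Let $J$ be $[a,a+w]$ or $[a-w,a]$. Since $nw^3\to\infty$ and $\mathcal I/(nw^2)\to0$, Lemma 2 gives $N_k(J)=o_P(w^2)$ for $k=0,1,2$. The sample mean of $\xi_i^k$ on $J$ therefore equals
$$\int_Jq_kf\Big/\int_Jf+o_P(w).$$
By (A3) and (A4), this is $\theta^*(a)\pm\beta_nw/2+o_P(w)$ for $k=1$, and $q_2(a)+o_P(1)$ for $k=2$.

Thus $\hat\beta/\beta_n$, $\hat\kappa/\kappa(a)$ and $\hat f/f(a)$ all tend to one in probability. Theorem 3 and Slutsky's lemma complete the proof. ∎

### Proof of Theorem 6

Apply Lemma 2 with $x=s/K$ to each $J_m$. For large enough $C$, with probability at least $1-\alpha$, every $\bar\xi_m$ is within $s$ of the $f$-weighted average of $\theta^*$ on $J_m$.

If $\theta^*$ is non-decreasing, its values on $J_m$ lie between its averages on the two neighboring intervals. At the ends we use $0\le\theta^*\le1$. This proves coverage.

On an interior interval, the width is at most $4s$ plus the increment of $\theta^*$ over $J_{m-1}\cup J_m\cup J_{m+1}$. On $\mathcal E_{1/k}$, that increment is at most $(3L+1)/k$. ∎
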